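# Intersection-formality of projective varieties with isolated singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chataur, Saralegi-Aranguren and Tanré proved that nodal hypersurfaces in $\mathbb P^4$ are intersection-formal. We prove that a normal projective $n$-fold with isolated singularities is intersection-formal over $\mathbb Q$ whenever the cup and Massey products of its links vanish on inputs of total degree at most $2n-2$. This covers all hypersurfaces and all local complete intersections with isolated singularities, in every dimension. We also prove a converse, which shows that this local condition is exactly the right one for quasi-homogeneous singularities. Finally, we construct a projective threefold with a nontrivial triple Massey product in rational intersection cohomology, answering a question of Goresky.

## 1. Results

Cohomology has rational coefficients. Throughout, $X$ is a normal irreducible complex projective variety of dimension $n\ge2$ with finite nonempty singular set $\Sigma$. Let $U=X\setminus\Sigma$, and let $L=\bigsqcup_{\sigma\in\Sigma}L_\sigma$ be the union of the links. Put
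$$e=2n-2,\qquad R^k=\operatorname{im}\big(H^k(U)\to H^k(L)\big).$$

Following [CST], $X$ is *intersection-formal* if its perverse algebra of forms is quasi-isomorphic to its intersection cohomology algebra, in all finite Goresky–MacPherson perversities simultaneously. In [CC] this is called GM-intersection-formality.

### Previous results

Goresky [Go] asked whether triple Massey products in intersection homology always vanish on a singular projective variety. The best results known to me are the following.

* Chataur, Saralegi-Aranguren and Tanré proved that nodal hypersurfaces in $\mathbb P^4$ are intersection-formal [CST, Theorem E]. They proved the same for projective cones over smooth varieties.
* Chataur and Cirici [CC] proved intersection-formality over $\mathbb C$ in two cases. The first is $n=2$. In the second, the links are $(n-2)$-connected **and** $X$ has a resolution with smooth exceptional divisor.

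I know of no earlier example of a projective variety that is not intersection-formal.

### New results

By homotopy transfer, $H^{>0}(L_\sigma)$ carries a minimal $C_\infty$-structure $(m_r)_{r\ge2}$. Here $m_2$ is the cup product, and $m_r$, of degree $2-r$, is the $r$-fold Massey operation. Call $|a_1|+\dots+|a_r|$ the *size* of a word $(a_1,\dots,a_r)$ of positive-degree classes. Consider two conditions on a link.

> **(★)** For all $r\ge2$, $m_r$ vanishes on all words of size at most $2n-2$.
>
> **(★′)** For all $r\ge 2$, $m_r$ vanishes on all words of size at most $2n-2$ whose letters all have degree at least $r-1$.

In §2.3 we define a canonical graded subspace $\mathcal D\subset H^{>0}(L)$, the values of Massey operations of size at most $2n-2$. It is zero exactly when every link satisfies (★).

**Theorem 1.** *If $\mathcal D\cap R^k=0$ for $n\le k\le 2n-2$, then $X$ is intersection-formal over $\mathbb Q$. In particular, this holds if every link satisfies* (★).

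**Corollary 2.** *The variety $X$ is intersection-formal over $\mathbb Q$ in each of the following cases.*

1. *$H^k(L)=0$ for $0<k\le n/2$.*
2. *$n=2$.*
3. *$X$ is a local complete intersection. This includes every projective hypersurface or complete intersection with isolated singularities.*
4. *$n=3$ and the singularities are rational, for example terminal.*
5. *$R^k=0$ for $n\le k\le 2n-2$, as for a projective cone over a smooth variety.*

This contains all the results listed above. Compared with [CC], it removes the hypothesis on the resolution, lowers the connectivity bound from $n-2$ to $\lfloor n/2\rfloor$, and works over $\mathbb Q$.

For the converse, put $\delta(X)=\sum_{0<k<n}\dim R^k$.

**Theorem 3.**

*(a) If $X$ is intersection-formal, then all but at most $\delta(X)$ of its links satisfy* (★′).

*(b) Let $(Y,y)$ be a normal isolated singularity whose link violates* (★′). *Then there is a projective variety that is not intersection-formal and whose singularities are all analytically isomorphic to $(Y,y)$.*

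**Corollary 4.** *Let $(Y,y)$ be a normal isolated singularity of dimension $n\ge2$. Assume either that it is quasi-homogeneous, or that its link has $H^i=0$ for $0<i<k$, where $k\ge1$ and $k(k+2)>2n-2$. Then the following are equivalent.*

* *Every projective variety whose singularities are all isomorphic to $(Y,y)$ is intersection-formal.*
* *The link of $y$ satisfies* (★).

*In the quasi-homogeneous case,* (★) *need only be checked for $r=2,3$.*

**Theorem 5.** *There is a normal projective threefold with two singular points, and middle-perversity classes $a\in IH^3$ and $b\in IH^1$, such that the triple Massey product $\langle a,b,b\rangle$ is defined within the Goresky–MacPherson perversities and does not contain zero.*

So Goresky's question has a negative answer. By Corollary 2(2), three is the smallest dimension in which this can happen.

For general isolated singularities a gap remains between the sufficient condition (★) and the necessary condition (★′). Non-isolated singularities and the infinite perversity are not treated here.

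## 2. Preliminaries

### 2.1. The perverse model

For isolated singularities a perversity is an integer $0\le p\le e$, and the middle perversity is $n-1$. A *perverse cdga* is a sequence of complexes $P_0\to\dots\to P_e$ with products $P_p\otimes P_q\to P_{p+q}$ for $p+q\le e$. The products are associative, graded commutative, and compatible with the differentials and the structure maps.

To a cdga map $f:A\to B$ associate the perverse cdga
$$I_p(f)=\{(a,s,\beta)\in A\times\tau_{\le p}B\times B[t,dt]\ :\ \beta(0)=s,\ \beta(1)=f(a)\}.$$
Here $\tau_{\le p}$ is the canonical truncation. This construction preserves quasi-isomorphisms of arrows. If $f$ is surjective, the constant paths form a quasi-isomorphic subalgebra $f^{-1}(\tau_{\le p}B)$.

When $f$ models $L\hookrightarrow U$, the algebra $I(f)$ is the perverse model of $X$ ([CST, §3.2], [CC, §2]). Its cohomology is $IH_p^*=IH^*_p(X)$.

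In [CST] perversities are sequences $\bar p$, but this model depends only on $\bar p(2n)$. The map $\bar p\mapsto\bar p(2n)$ preserves order and sums. So does its section
$$p\longmapsto\big(i\mapsto\max(0,\,p-2n+i)\big).\tag{1}$$
Hence formality means the same thing for both indexings.

The long exact sequence of the homotopy fibre product gives exact sequences
$$0\to \left\{\begin{matrix}H^{k-1}(L)/R^{k-1}&\text{if }k-1>p\\ 0&\text{otherwise}\end{matrix}\right\}\to IH^k_p\to H^k(U).\tag{2}$$
The first map sends the class of a cocycle $u$ to that of $(0,0,dt\cdot u)$. The last map is onto if $k\le p$. If $k>p$, its image is the kernel of $H^k(U)\to H^k(L)$.

### 2.2. Duality and weights

Let $\int:H^{2n-1}(L)\to\mathbb Q$ be the sum of the integrals over the components. We use three known facts.

**(F1)** The subspace $R=\bigoplus R^k$ is its own annihilator for the Poincaré pairing of $L$. In particular $R^{2n-1}=\ker\int$. This is Lefschetz duality.

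**(F2)** The long exact sequence of $(U,L)$ is a sequence of mixed Hodge structures. The group $H^k(U,L)=H^k_c(U)$ has weights $\le k$, and $H^k(U)$ has weights $\ge k$. The group $H^k(L)$ has weights $\le k$ for $k<n$ and weights $\ge k+1$ for $k\ge n$ (semipurity). The group $H^{2n-1}(L)$ has weight $2n$. See [St], [DH] and [PS, Chapter 6].

**(F3)** The inclusion $L\hookrightarrow U$ has a rational model $A\to\prod_\sigma B_\sigma$ with $A^0=B_\sigma^0=\mathbb Q$, in which all algebras carry an additional grading by *weight*. The differentials and the map preserve weight, and products add weights. The induced gradings on cohomology split the weight filtrations.

Fact (F3) combines the following results. The restriction maps underlie morphisms of mixed Hodge diagrams [Mo, Na, DH]. Such morphisms are modelled by morphisms of cdgas in mixed Hodge structures [CG, §3]. These two steps are carried out for $L\hookrightarrow U$ in [CC, §3]. Finally, the weight filtration of rational mixed Hodge structures has a functorial splitting over $\mathbb Q$ that is compatible with tensor products [CH, §4].

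We normalize this model in three steps.

1. Divide $B_\sigma$ by the acyclic ideal spanned by $B_\sigma^{\ge2n}$ and a weight-graded complement of the cocycles in degree $2n-1$.
2. Replace $\prod B_\sigma$ by its subalgebra $B=\mathbb Q\oplus\bigoplus_\sigma B_\sigma^+$, where $+$ denotes positive degrees. This changes the target and all its truncations by the same quotient, so it does not change $I(f)$ up to quasi-isomorphism.
3. Tensor $A$ with a connected contractible weight-graded algebra to make the map surjective.

From now on, $f:A\to B$ is this surjective map of connected weight-graded cdgas. It satisfies $B^{\ge2n}=0$. Write $H=H(B^+)=H^{>0}(L)$. Extend $\int$ to $B$, by zero outside degree $2n-1$.

The *excess* of a homogeneous element is its weight minus its degree. Products add excess, and $d$ lowers it by one.

### 2.3. Massey operations

We use homotopy transfer and the bar–cobar construction for commutative algebras; see [ChG] and [LV, Chapters 10, 11, 13].

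Choose weight-preserving contractions of the $B_\sigma^+$ onto their cohomology. They give a weight-preserving $C_\infty$-structure $(m_r)$ on $H$, which is the direct sum of the structures on the components. They also give a weight-preserving $C_\infty$-quasi-isomorphism from $H$ to $B^+$.

Let $\mathfrak c$ be the Harrison complex of $H$. It is spanned by words $[a_1|\cdots|a_r]$, $r\ge1$, modulo signed shuffles. We put such a word in degree $\sum|a_i|-r+1$. The differential $d_m$ is built from the $m_r$ and does not increase size. The one-letter words form a copy of $H$. Let $\mathfrak c_{\le e}$ be the span of the words of size at most $e$, and define
$$\mathcal D=H\cap d_m(\mathfrak c_{\le e}).$$

If all links satisfy (★), then $d_m$ vanishes on $\mathfrak c_{\le e}$, so $\mathcal D=0$. Otherwise, take a shortest word of size at most $e$ with $m_r(a_1,\dots,a_r)\ne0$. Its differential is $\pm m_r(a_1,\dots,a_r)$, so $\mathcal D\ne0$.

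Two transferred structures differ by a $C_\infty$-isomorphism whose first component is the identity. Its $r$-th component has degree $1-r$. So it does not increase size, and it sends classes of degree $\ge c\ge1$ to a class of degree $\ge c$. It follows that $\mathcal D$, (★) and, by induction on $r$, (★′) are independent of the choices.

## 3. Proof of Theorem 1

We construct a perverse cdga $E$ with quasi-isomorphisms to the model of $X$ and to its own cohomology. We work with positive-degree parts and adjoin the unit at the end. All constructions preserve weight.

Classes of excess zero are handled by the truncation used to prove that purity implies formality [CH, §2]. Classes of positive excess are split off using the hypothesis. Classes of negative excess are then handled by duality.

Put
$$M_p=\bigoplus_{n\le k\le p}R^k\qquad(0\le p\le e).$$
By (F2), $M_p$ has positive excess.

### Step 1. A local algebra

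Let $\Lambda\mathfrak c$ be the cobar construction. It is the free graded commutative algebra on $\mathfrak c$, with differential given by $d_m$ and the deconcatenation cobracket. The $C_\infty$-quasi-isomorphism of §2.3 is a cdga map $g:\Lambda\mathfrak c\to B$, and $g([a])$ represents $a$.

Extend size additively to monomials. Let $S_p$ be the span of the nonconstant monomials of size at most $p$. Then $S$ is a finite-dimensional nonunital perverse cdga. Degree never exceeds size, so $S_p$ vanishes above degree $p$. Hence $g(S_p)\subset\tau_{\le p}B^+$.

Filter $S_p$ by the total number of letters. The associated graded differential is the cobracket part, which preserves size. By Koszul duality of the commutative and Lie operads, its cohomology consists of the one-letter words. Therefore $H(S_p)=H^{\le p}$, and $g:S_p\to\tau_{\le p}B^+$ is a quasi-isomorphism.

The hypothesis of the theorem says that $M_e$ injects into $\mathfrak c_{\le e}/d_m\mathfrak c_{\le e}$. Choose a retraction preserving degree and weight, and compose it with the projection of $S_e$ onto its generators. This gives compatible maps $\mu:S_p\to M_p$ such that
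$$\mu(ds)=0,\qquad\mu(ss')=0,\qquad \mu([a])=a\ \text{ for }a\in M_p.\tag{3}$$
This is the only use of the hypothesis.

For $0<k<n$, let $V^k\subset H^k$ be the annihilator of $\ker(\mu|_{H^{2n-1-k}})$. We have $H^{2n-1-k}=R^{2n-1-k}\oplus\ker\mu$, so (F1) gives
$$H^k=R^k\oplus V^k.$$

Replace $I(f)$ by the quasi-isomorphic algebra $\mathbb Q\oplus\Pi$, where
$$\Pi_p=\{(a,s,\beta)\in A^+\times S_p\times B^+[t,dt]\ :\ \beta(0)=g(s),\ \beta(1)=f(a)\}.$$

**Lemma 6.** *The negative-excess part of $H(\Pi_p)$ is $\bigoplus_{p<k<n}dt\cdot V^k$. The map $(a,s,\beta)\mapsto\mu(s)$ identifies the positive-excess part with $M_p$.*

*Proof.* Apply (F2) to (2). The left term has negative excess if $k-1<n$. If $k-1\ge n$, its weights are at least $k$. They are also at most $k$, because it embeds in $H^k(U,L)$. So its excess is then zero. Since $H^k(U)$ has nonnegative excess, the first assertion follows.

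The kernel of $H^k(U)\to H^k(L)$ has excess zero. The image $R^k$ has excess zero for $k<n$ and positive excess for $k\ge n$. So restriction to $L$ identifies the positive-excess part of $H(\Pi_p)$ with $M_p$. By (3), this restriction is computed by $\mu$. ∎

### Step 2. A module dual to $\mu$

Define a perverse right dg $S$-module $D$ by
$$D_p^k=\big((\mathbb Q\oplus S_{e-p})^{2n-1-k}\big)^*,\qquad (d\lambda)(s)=-(-1)^{|\lambda|}\lambda(ds),\qquad(\lambda s)(s')=\lambda(ss').$$
Its structure maps are restrictions of functionals. A functional supported in weight $w$ is given weight $2n-w$.

The map
$$\theta:B^+\to D_p,\qquad\theta(b)(s)=\int b\,g(s),$$
is an $S$-linear chain map. It vanishes on $g(S_p)$, because $e<2n-1$. In cohomology it is an isomorphism in degrees $p<k<2n-1$, by Poincaré duality, and it is onto in degree $2n-1$. In all other degrees $D_p$ is zero.

Let $\varepsilon\in D_p^{2n-1}$ be the augmentation. Put
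$$N_p=\{\alpha\circ\mu:\alpha\in M_{e-p}^*\}\subset D_p,\qquad\langle\alpha\circ\mu,m\rangle=\alpha(m).$$
The space $N_p$ lies in degrees $p<k<n$. By (3), $N\oplus\mathbb Q\varepsilon$ is a submodule of $D$ with zero differential, and it injects into $H(D)$. Explicitly, for $\lambda\in N$ and $s\in S$,
$$\lambda s=\langle\lambda,\mu s\rangle\,\varepsilon,\qquad \varepsilon s=0.$$

Form the homotopy fibre product
$$G_p^k=(B^+)^k\oplus(N_p\oplus\mathbb Q\varepsilon)^k\oplus D_p^{k-1},\qquad d(b,\lambda,h)=(db,\,0,\,\theta(b)-\lambda-dh).$$
It is a right dg $S$-module, with componentwise action. For $\gamma=(b,\lambda,h)$, write
$$\gamma_B=b,\qquad\lambda=\nu(\gamma)+\kappa(\gamma)\varepsilon,\qquad\nu(\gamma)\in N_p,\quad\kappa(\gamma)\in\mathbb Q.$$
Both $\nu$ and $\kappa$ vanish on boundaries. For $s\in S$,
$$\nu(\gamma s)=0,\qquad\kappa(\gamma s)=\langle\nu\gamma,\mu s\rangle.\tag{4}$$

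Choose a space $\Omega\subset B^{2n-1}$ of weight $2n$ that maps isomorphically to $H^{2n-1}$. It has excess one. Put $S^\sharp_p=S_p\oplus\Omega$, and let $\Omega$ act by zero on $S^\sharp$ and on $G$. Extend $\mu$ by zero on $\Omega$, and extend $g$ by the inclusion. The extended $g$ is multiplicative because $B^{\ge2n}=0$. Define an $S^\sharp$-linear chain map
$$\iota:S^\sharp\to G,\qquad\iota(s+\omega)=\Big(g(s)+\omega,\ \big(\textstyle\int\omega\big)\varepsilon,\ 0\Big).$$

**Lemma 7.** *The map $\iota:S_p^\sharp\to\ker\nu$ is a quasi-isomorphism. Every homogeneous element of $N_p$ is $\nu(\gamma)$ for a cocycle $\gamma$ of the same degree and weight. The rule $\nu(\gamma)\mapsto[\gamma_B]$ identifies $N_p$ with $\bigoplus_{p<k<n}V^k$.*

*Proof.* The map $\theta$ is onto in cohomology, and $N_p\oplus\mathbb Q\varepsilon$ injects into $H(D_p)$. So $\gamma\mapsto[\gamma_B]$ identifies $H(G_p)$ with the preimage of $N_p\oplus\mathbb Q\varepsilon$ in $H$. By the definition of $V$, this preimage is
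$$H^{\le p}\ \oplus\bigoplus_{p<k<n}V^k\ \oplus\ H^{2n-1}.$$
The surjective chain map $\nu$ sends the middle summand isomorphically onto $N_p$ and kills the other two. The map $\iota$ identifies $H(S_p^\sharp)$ with those two. ∎

### Step 3. The algebra $E$

Give $S_p^\sharp[t]\oplus dt\cdot G_p[t]$ the differential
$$d(\varphi+dt\,\psi)=d\varphi+dt\,(\iota\varphi'-d\psi).$$
Here $\varphi'$ is the $t$-derivative, and $d$ on the right acts on coefficients. For homogeneous $x_i=\varphi_i+dt\,\psi_i$, put
$$x_1x_2=\varphi_1\varphi_2+dt\,\big(\psi_1\varphi_2+(-1)^{|x_1||x_2|}\psi_2\varphi_1\big).$$
This is a perverse cdga. It is a square-zero extension of $S^\sharp[t]$, with differential twisted by the derivation $\varphi\mapsto dt\,\iota\varphi'$.

Let $C_p\subset A^+\times_BS^\sharp_p$ be spanned by all elements of positive excess and all cocycles of excess zero. Define $C^\circ_p\subset A^+\times_BS_p$ in the same way. Both are perverse dg subalgebras. Since $f$ is surjective, the constant-path map $C^\circ_p\to\Pi_p$ identifies $H(C_p^\circ)$ with the part of $H(\Pi_p)$ of nonnegative excess.

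Let $E_p$ consist of the pairs $(a,\varphi+dt\,\psi)$, with $a\in A^+$, such that
$$\varphi(0)\in S_p,\qquad(a,\varphi(1))\in C_p,\qquad\nu(\psi(t))\text{ is independent of }t.$$
These conditions are preserved by the structure maps and the differential. By (4), they are also preserved by products. There is a map of perverse cdgas
$$j:E\to\Pi,\qquad j(a,\varphi+dt\,\psi)=(a,\ \varphi(0),\ g\varphi+dt\,\psi_B).$$

**Lemma 8.** *The map $j$ is a quasi-isomorphism.*

*Proof.* Fix $p$. Let $E'\subset E$ be the subcomplex where $\nu\psi=0$. Define $E''$ like $E'$, but with $\psi\in S^\sharp[t]$ and with the identity in place of $\iota$. By Lemma 7, the map $E''\to E'$ induced by $\iota$ is a quasi-isomorphism.

Let $J_i\subset\mathbb Q[t,dt]$ be the acyclic kernel of evaluation at $i\in\{0,1\}$. Taking the $\Omega$-component gives a chain map $E''\to\Omega\otimes J_0$. It is onto, because $f$ is onto and $\Omega$ has positive excess. Its kernel is $C^\circ\oplus(S\otimes J_1)$. So the constant-path inclusion $C^\circ\to E'$ is a quasi-isomorphism.

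Finally, $E/E'=dt\cdot N$. By Lemma 7, each of its elements lifts to a cocycle $dt\,\gamma$. Hence
$$H(E_p)=H(C^\circ_p)\oplus dt\cdot N_p.$$
The map $j$ sends the first summand isomorphically onto the part of $H(\Pi_p)$ of nonnegative excess. By Lemmas 6 and 7, it sends the second isomorphically onto the part of negative excess. ∎

Let $P_p$ be the excess-zero part of $H(E_p)$. We have obtained a decomposition, compatible with the structure maps,
$$H(E_p)=dt\cdot N_p\ \oplus\ P_p\ \oplus\ M_p.$$
By (2) and (F1), there is a class $o\in P_p$ of degree $2n$ such that
$$[dt\,\iota\omega]=\big(\textstyle\int\omega\big)\,o\qquad(\omega\in\Omega).\tag{5}$$

**Lemma 9.** *In $H(E)$ we have*
$$(P\oplus M)\cdot M=0,\qquad(dt\,N)\cdot(dt\,N\oplus P)=0,\qquad(dt\,\lambda)\cdot m=\langle\lambda,m\rangle\,o$$
*for $\lambda\in N$ and $m\in M$. Also $o\cdot H(E)=0$.*

*Proof.* A product in $(P\oplus M)\cdot M$ has positive excess. It is therefore detected by $\mu$, which kills products. The classes in $dt\,N$ multiply to zero because $dt^2=0$. The assertion about $o$ holds for degree reasons.

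It remains to multiply a cocycle $dt\,\gamma$ by a cocycle $(a,s)\in C^\circ$. The product is $dt\,\gamma s$, and $\gamma s$ is a cocycle in $\ker\nu$. By Lemma 7,
$$\gamma s=\iota(s_1+\omega)+d\gamma_1$$
for some cocycle $s_1\in S$, some $\omega\in\Omega$ and some $\gamma_1\in G$. Applying $\kappa$ and using (4) gives $\int\omega=\langle\nu\gamma,\mu s\rangle$.

Both $dt\,\iota s_1=d((t-1)s_1)$ and $dt\,d\gamma_1=-d(dt\,\gamma_1)$ are exact in $E$. By (5), the product has class $\langle\nu\gamma,\mu s\rangle\,o$. If $(a,s)$ has excess zero, then $\mu s=0$. This gives the remaining formulas. ∎

### Step 4. The map to cohomology

Let $x=(a,\varphi+dt\,\psi)\in E_p$. Let $c(x)$ be the excess-zero component of $(a,\varphi(1))$. It is a cocycle of $C_p^\circ$. Define $\pi:E_p\to H(E_p)$ by
$$\pi(x)=dt\,\nu(\psi)\ +\ [c(x)]\ +\ \Big(\int_0^1\kappa(\psi(t))\,dt\Big)\,o\ +\ \int_0^1\mu(\varphi(t))\,dt .$$
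The first term lies in $dt\,N_p$, the next two in $P_p$, and the last in $M_p$. The map $\pi$ commutes with the structure maps.

*It is a chain map.* The first and last terms of $\pi(dx)$ vanish, because $\nu\iota=0$, $\nu d=0$ and $\mu d=0$.

Write the excess-one component of $(a,\varphi(1))$ as $(a_1,s_1+\omega)$. Then $\omega$ is the whole $\Omega$-component of $\varphi(1)$. Since $\varphi(0)$ has no $\Omega$-component, the third term of $\pi(dx)$ is $(\int\omega)\,o$.

On the other hand, $(a_1,s_1+t\omega)$ belongs to $E_p$, and its differential is $c(dx)+dt\,\iota\omega$. By (5), $[c(dx)]=-(\int\omega)\,o$. Hence $\pi(dx)=0$.

*It is a quasi-isomorphism.* It sends each cocycle of $C^\circ$, and each cocycle $dt\,\gamma$ used in Lemma 8, to its own class.

*It is multiplicative.* Take homogeneous $x_1,x_2$, and put
$$\lambda_i=\nu(\psi_i),\qquad\bar m_i=\int_0^1\mu(\varphi_i(t))\,dt.$$
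The first and last terms of $\pi(x_1x_2)$ vanish by (3) and (4). Since $C$ has nonnegative excess, $c(x_1x_2)=c(x_1)c(x_2)$. Since the $\lambda_i$ do not depend on $t$, formula (4) gives
$$\pi(x_1x_2)=[c(x_1)][c(x_2)]+\Big(\langle\lambda_1,\bar m_2\rangle+(-1)^{|x_1||x_2|}\langle\lambda_2,\bar m_1\rangle\Big)\,o.$$
By Lemma 9, this equals $\pi(x_1)\pi(x_2)$.

Adjoining units, we obtain quasi-isomorphisms of rational perverse cdgas
$$I(f)\longleftarrow\mathbb Q\oplus E\longrightarrow\mathbb Q\oplus H(E)\cong IH^*_\bullet(X).$$
This proves Theorem 1. ∎

### Proof of Corollary 2

By (F2), the product of two classes of $H$ of degree less than $n$ vanishes if its degree is at least $n$. This observation is due to Durfee and Hain [DH].

(1) Put $k=\lfloor n/2\rfloor+1$, so that $2k>n$. By hypothesis and duality, $H^i=0$ for $0<i<k$ and for $2n-1-k<i\le e$. We check (★). Since $4k>e$, a word of size at most $e$ has length at most three.

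For a word of length three, the value of $m_3$ has degree at most $e$ and at least $3k-1>2n-1-k$. So it vanishes.

For a word of length two with a letter of degree at least $n$, the product has degree at least $n+k>2n-1-k$. So it vanishes too. All other products vanish by the observation above.

(2) The only words to check consist of two classes of degree one. The observation applies.

(3) The link of an isolated complete intersection singularity is $(n-2)$-connected [Ha]. For $n\ge3$ we have $n-2\ge\lfloor n/2\rfloor$, so (1) applies. For $n=2$, use (2).

(4) Let $F$ be the fibre over $\sigma$ of a normal crossing resolution. Rationality and the exponential sequence give $H^1(F)=0$. The map $H^1(F)\to H^1(L_\sigma)$ is onto, since its cokernel has weight two and (F2) applies. So $H^1(L)=0$, and (1) applies.

(5) This is immediate from Theorem 1. For a projective cone, $U$ is a line bundle over a smooth projective variety. So $H^k(U)$ has weight $k$, and $R^k=0$ for $k\ge n$ by (F2). ∎

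## 4. The converse

### Proof of Theorem 3(a)

Suppose that $X$ is intersection-formal. Restrict its Sullivan minimal perverse model [CST, Theorem C] along (1). We obtain a perverse cdga $\mathcal M$ with quasi-isomorphisms
$$I(f)\longleftarrow\mathcal M\xrightarrow{\ \rho\ }IH_\bullet^*(X).$$
The minimal model is free, so the structure maps of $\mathcal M$ are injective. We regard them as inclusions.

The map $\rho$ is surjective. Hence $K=\ker\rho$ is an ideal, and each $K_p$ is acyclic.

Let $\chi:\mathcal M_p\to\tau_{\le p}B$ be the composite with the projection from $I_p(f)$. That projection is onto, and its kernel is independent of $p$. So $\chi$ induces isomorphisms $H^k(\mathcal M_k/\mathcal M_0)\cong H^k$ for $1\le k\le e$.

**Choice of singular points.** For $0<k<n$, put
$$Z^k=\{u\in\mathcal M_k^k:du\in\mathcal M_0\}.$$
The map $u\mapsto[\chi u]$ from $Z^k$ to $H^k$ is onto, and it sends cocycles into $R^k$. Since $\rho$ is a quasi-isomorphism, every element of $Z^k$ is the sum of a cocycle and an element of $Z^k\cap K_k$. So the image $W^k$ of $Z^k\cap K_k$ satisfies $W^k+R^k=H^k$.

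Thus $W=\bigoplus_{0<k<n}W^k$ has codimension at most $\delta(X)$ in $\bigoplus_\sigma\bigoplus_{0<k<n}H^k(L_\sigma)$. If $W$ does not project onto the summand indexed by $\sigma$, then a nonzero functional on that summand annihilates $W$. Functionals on different summands are linearly independent. So this happens for at most $\delta(X)$ points.

Fix any other point $\sigma$. We prove (★′) for $L_\sigma$ by induction on $r\ge2$. Let $a_1,\dots,a_r\in H^{>0}(L_\sigma)$ have degrees at least $r-1$ and size at most $e$.

**Case 1: all $|a_i|<n$.** Take the nonunital free associative algebra on symbols $\xi_i$ of degree $1-|a_i|$. Let $\mathcal A$ be its quotient by all monomials other than the $\xi_{ij}=\xi_i\xi_{i+1}\cdots\xi_j$. Put $\ell_{ij}=|a_i|+\dots+|a_j|$.

We construct an element $\Theta=\sum u_{ij}\otimes\xi_{ij}$ of degree one, with curvature $\Phi=d\Theta+\Theta^2=\sum v_{ij}\otimes\xi_{ij}$, such that
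$$u_{ij}\in K_{\ell_{ij}},\qquad v_{ij}\in\mathcal M_{\ell_{ij}-r+1}.$$

Choose $u_{ii}\in Z^{|a_i|}\cap K_{|a_i|}$ whose class restricts to $a_i$ on $L_\sigma$. Then $v_{ii}=du_{ii}$ lies in $\mathcal M_0\subset\mathcal M_{|a_i|-r+1}$, as required.

Suppose that the coefficients are constructed for all intervals shorter than $[i,j]$. Let $z\in K_{\ell_{ij}}$ be the coefficient of $\xi_{ij}$ in $\Theta^2$. The identity $d(\Theta^2)=\Phi\Theta-\Theta\Phi$ shows that $dz\in K_{\ell_{ij}-r+1}$. By acyclicity, $dz=dv_{ij}$ for some $v_{ij}\in K_{\ell_{ij}-r+1}$. By acyclicity again, $v_{ij}-z=du_{ij}$ for some $u_{ij}\in K_{\ell_{ij}}$. This completes the construction.

The element $v_{ij}$ has degree $\ell_{ij}-(j-i)+1$, which exceeds its perversity $\ell_{ij}-r+1$. Hence $\chi(v_{ij})=0$. So $\chi(\Theta)$ restricts to a Maurer–Cartan element of $B_\sigma^+\otimes\mathcal A$.

Push this element forward along an $A_\infty$-quasi-isomorphism $B_\sigma^+\to H^{>0}(L_\sigma)$ that induces the identity. We get a Maurer–Cartan element $\sum y_{ij}\otimes\xi_{ij}$ with
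$$y_{ii}=a_i,\qquad r-1\le|y_{ij}|=\ell_{ij}-(j-i)\le\ell_{ij}.$$
The coefficient of $\xi_{1r}$ in its Maurer–Cartan equation is $\pm m_r(a_1,\dots,a_r)$ plus values of operations $m_k$ with $k<r$. These are evaluated on words of size at most $e$ whose letters have degree at least $r-1$. They vanish by induction. So $m_r(a_1,\dots,a_r)=0$.

**Case 2: some $|a_j|\ge n$.** Let $a_0$ be any class of degree complementary to that of $m_r(a_1,\dots,a_r)$. Then
$$|a_0|+\dots+|a_r|=e+r-1,\qquad|a_0|\ge r-1.$$
So any $r$ of these $r+1$ classes form a word of size at most $e$. In particular, $a_j$ is the only one of degree at least $n$.

Consider the $A_\infty$-identity of arity $r+1$. By induction, all terms whose inner operation has arity less than $r$ vanish. What remains is
$$a_0\cdot m_r(a_1,\dots,a_r)=\pm\,m_r(a_0,\dots,a_{r-1})\cdot a_r.$$
The same holds for every cyclic rotation of the letters. By commutativity and Case 1,
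$$a_0\cdot m_r(a_1,\dots,a_r)=\pm\,a_j\cdot m_r(a_{j+1},\dots,a_r,a_0,\dots,a_{j-1})=0.$$
Poincaré duality on $L_\sigma$ gives $m_r(a_1,\dots,a_r)=0$. ∎

### Proof of Theorem 3(b)

Isolated singularities are algebraic [Ar, Theorem 3.8]. After compactifying and resolving the other singularities, we may assume that $Y$ is projective and that $y$ is its only singular point.

Let $\mathcal L$ be very ample, and let $\Delta\in|\mathcal L^{N}|$ be a smooth divisor avoiding $y$. Let $X_N\to Y$ be the cyclic cover of degree $N$ branched along $\Delta$. It is normal, irreducible and projective. It has exactly $N$ singular points, each analytically isomorphic to $(Y,y)$.

The ramification divisor $\Delta'$ lies in the smooth locus $U_N$ and has affine complement in $X_N$. By the weak Lefschetz theorem for intersection cohomology [GM, §7], the restriction
$$H^k(U_N)=IH^k_{n-1}(X_N)\longrightarrow H^k(\Delta')$$
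is injective for $k<n$. The deck group fixes $\Delta'$ pointwise, so it acts trivially on these groups. It permutes the links simply transitively. Therefore
$$\delta(X_N)\le\sum_{0<k<n}\dim H^k(L_y).$$
Choose $N$ larger than this bound. All $N$ links violate (★′), so $X_N$ is not intersection-formal by (a). ∎

### Proof of Corollary 4

By Theorems 1 and 3, it suffices to show that (★′) implies (★).

Under the connectivity assumption, a word of size at most $e$ has length $r\le k+1$. Its letters have degree at least $k\ge r-1$. So the two conditions coincide.

Now suppose that the singularity is quasi-homogeneous. For $n=2$, condition (★) always holds, so let $n\ge3$. The link is a circle orbibundle over a projective orbifold $Z$ of dimension $n-1$. Its Euler class is $-h$, with $h$ ample.

By hard Lefschetz, $H^i(L_y)=H^i(Z)/hH^{i-2}(Z)$ for $i<n$. This group has excess zero. Dually, $H^i(L_y)$ has excess one for $i\ge n$. The operation $m_r$ raises excess by $r-2$. Hence $m_r=0$ for $r\ge4$.

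Suppose that $H^1(L_y)\ne0$, and take $0\ne\alpha\in H^{1,0}(Z)$. The class $\alpha\bar\alpha$ is nonzero and has square zero. Since $h^2\ne0$, it is not a multiple of $h$. So $m_2$ is nonzero on $H^1(L_y)$, and (★′) fails.

Thus (★′) forces all letters to have degree at least two. It then gives (★) for $r=2,3$. ∎

### Examples

Theorem 3(b) applies to the cones over the following varieties $Z$.

* **$n=3$.** Let $Z$ be any smooth projective surface with $H^1(Z)\ne0$. We have just seen that $m_2\ne0$ on $H^1$ of the link.

* **$n=4$.** Let $Z=(\mathbb P^1)^3$ with $h=x+y+z$. The link has the model $H^*(Z)\otimes\Lambda(u)$ with $du=h$. We have $x^2=0$ and $2xy=h(x+y-z)$. So $\langle x,x,y\rangle$ is represented by $\pm\frac12u(xy-xz)$. This class is nonzero, and there is no indeterminacy because $H^3$ of the link vanishes. The word has size $6=e$, so (★′) fails. The non-formality of this circle bundle appears in [BFMT].

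* **$n\ge5$.** Let $Z=\mathbb P^2\times\mathbb P^{n-3}$ with $h=x+y$. Then $x^2\ne0$ in the cohomology of the link.

So varieties with isolated singularities that are not intersection-formal exist in every dimension $n\ge3$. The last two links are simply connected. Hence the bound $\lfloor n/2\rfloor$ in Corollary 2(1) cannot be lowered for $n=3,4,5$. I do not claim that it is optimal in all dimensions.

## 5. Proof of Theorem 5

### The threefold

Let $T$ be an elliptic curve, and put $Z=T\times\mathbb P^1$. Choose smooth very ample curves $\Gamma_1,\Gamma_2\subset Z$ whose classes form a basis of $H^2(Z)$. Put $h=\Gamma_1+\Gamma_2$.

Start with $Z\times\mathbb P^1$. For each $i\in\{0,\infty\}$, blow up $\Gamma_1\times\{i\}$, and then blow up the copy of $\Gamma_2$ in the strict transform of $Z\times\{i\}$. Call the result $\widetilde X$.

The final strict transforms $D_0,D_\infty$ are disjoint copies of $Z$ with normal bundle $\mathcal O(-h)$. Put $D=D_0+D_\infty$. The total transforms of the two exceptional divisors over $i$ restrict to $\Gamma_1,\Gamma_2$ on $D_i$, and to zero on the other component.

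We contract $D$ projectively, following the proof of Castelnuovo's criterion. Choose a combination $G$ of the exceptional divisors, with the same coefficients over $0$ and $\infty$, such that $-G$ is relatively ample over $Z\times\mathbb P^1$. Let $G_0$ be its restriction to either $D_i$, regarded as a divisor on $Z$. Let $F$ be a fibre over the last factor $\mathbb P^1$. For large $m$, the divisor
$$\mathcal H=m(h+F)+G_0-G$$
is ample and restricts to $mh$ on each $D_i$. Replacing $\mathcal H$ and $m$ by a common multiple of themselves, assume that $\mathcal H$ is very ample and that $H^1(\widetilde X,\mathcal O(\mathcal H))=0$.

Since $-K_Z$ is nef, Kodaira vanishing gives $H^1(Z,\mathcal O((m-j)h))=0$ for $j<m$. By induction, $H^1(\widetilde X,\mathcal O(\mathcal H+jD))=0$ for $0\le j<m$. So the sections of $\mathcal H+mD$ surject onto $H^0(\mathcal O_D)$.

This linear system is therefore base point free. It contracts $D_0,D_\infty$ to two distinct points and embeds their complement away from those points. Let $X$ be the normalization of the image. Then $U=\widetilde X\setminus D$, and the links $L_0,L_\infty$ are circle bundles over $Z$ with Euler class $-h$.

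### Its cohomology

Let $b,b'$ be a basis of $H^1(T)$ such that $\eta=bb'$ is the class of a point. We use the same symbols for their pullbacks.

Multiplication by $h$ is injective on $H^1(Z)$. By the Gysin sequences, $H^2(L_i)=H^2(Z)/\mathbb Qh$, and $H^2(\widetilde X)\to H^2(U)$ is onto. The class $\eta$ is nonzero on each $L_i$. The four exceptional classes show that $R^2=H^2(L)$. By (F1),
$$R^3=0.\tag{6}$$

**Claim.** *The kernel of multiplication by $b$ from $H^2(U)$ to $H^3(U)$ is $\mathbb Q\eta$.*

Clearly $\eta b=0$. Conversely, lift an element of the kernel to $w\in H^2(\widetilde X)$. The Gysin sequence gives $wb=\sum_i[D_i]\beta_i$ with $\beta_i\in H^1(T)$. Multiplying by $b'$ gives $w\eta=\sum_i\lambda_i[D_i]\eta$ with $\lambda_i\in\mathbb Q$. After changing the lift, we may assume that $w\eta=0$.

The group $H^2(\widetilde X)$ has a basis consisting of $\eta$, the two classes from the $\mathbb P^1$ factors, and the four exceptional classes. The form $(w_1,w_2)\mapsto\int_{\widetilde X}w_1w_2\eta$ is computed on a general fibre of $\widetilde X\to T$. That fibre is $\mathbb P^1\times\mathbb P^1$ blown up in four disjoint nonempty sets of points.

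On the span of the last six basis vectors, the form is therefore a hyperbolic plane plus a negative definite diagonal form. So its radical is $\mathbb Q\eta$. Since $w$ lies in the radical, the claim follows.

### The Massey product

Choose $v\in H^3(L)$ with
$$\int_{L_0}v\eta=1,\qquad\int_{L_\infty}v\eta=-1.$$
Its coboundary $\partial v\in H^4(U,L)=H^2(U)^*$ annihilates $\eta$. By the claim and Lefschetz duality, there is a class $a\in H^3(U,L)$ with $ab=\partial v$.

Work in the model $\mathcal J_p=f^{-1}(\tau_{\le p}B)$. Represent $a$ by a cocycle $\alpha\in\ker f$, regarded in the middle perversity $2$. Represent $b$ by a cocycle $\beta\in\mathcal J_1$. Note that $IH^1_1=IH^1_2=H^1(U)$, so $b$ is also a middle-perversity class. The perversities $2,1,1$ add up to the top perversity $e=4$.

Since $ab=\partial v$, we have $\alpha\beta=d\zeta$, where $f(\zeta)$ is a cocycle representing $v$. In particular $\zeta\in\mathcal J_3$. Also $\beta^2=0$. So the Massey product $\langle a,b,b\rangle\subset IH_4^4=H^4(U)$ is defined in the sense of [CST, §3.1].

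Each of its elements is represented by $\zeta'\beta\pm\alpha\gamma$, where $d\zeta'=\alpha\beta$ and $d\gamma=0$. The difference $\zeta'-\zeta$ is a cocycle of degree three in $A$. By (6), $f(\zeta')$ still represents $v$. Since $f(\alpha)=0$, every element of $\langle a,b,b\rangle$ restricts to $vb$ on $L$. This class is nonzero, because
$$\int_{L_0}vb\,b'=1.$$
Hence $0\notin\langle a,b,b\rangle$. ∎

## References

[Ar] M. Artin, *Algebraic approximation of structures over complete local rings*, Publ. Math. IHÉS 36 (1969).

[BFMT] I. Biswas, M. Fernández, V. Muñoz, A. Tralle, *On formality of Sasakian manifolds*, J. Topology 9 (2016).

[CC] D. Chataur, J. Cirici, *Mixed Hodge structures on the intersection homotopy type of complex varieties with isolated singularities*, arXiv:1603.09125.

[CG] J. Cirici, F. Guillén, *$E_1$-formality of complex algebraic varieties*, Algebr. Geom. Topol. 14 (2014); arXiv:1212.3955.

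[CH] J. Cirici, G. Horel, *Mixed Hodge structures and formality of symmetric monoidal functors*, Ann. Sci. Éc. Norm. Supér. 53 (2020); arXiv:1703.06816.

[ChG] X. Z. Cheng, E. Getzler, *Transferring homotopy commutative algebraic structures*, J. Pure Appl. Algebra 212 (2008).

[CST] D. Chataur, M. Saralegi-Aranguren, D. Tanré, *Intersection cohomology, simplicial blow-up and rational homotopy*, Mem. Amer. Math. Soc. 254 (2018); arXiv:1205.7057.

[DH] A. Durfee, R. Hain, *Mixed Hodge structures on the homotopy of links*, Math. Ann. 280 (1988).

[GM] M. Goresky, R. MacPherson, *Intersection homology II*, Invent. Math. 72 (1983).

[Go] M. Goresky, *Intersection homology operations*, Comment. Math. Helv. 59 (1984).

[Ha] H. Hamm, *Lokale topologische Eigenschaften komplexer Räume*, Math. Ann. 191 (1971).

[LV] J.-L. Loday, B. Vallette, *Algebraic Operads*, Springer, 2012.

[Mo] J. Morgan, *The algebraic topology of smooth algebraic varieties*, Publ. Math. IHÉS 48 (1978).

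[Na] V. Navarro Aznar, *Sur la théorie de Hodge–Deligne*, Invent. Math. 90 (1987).

[PS] C. Peters, J. Steenbrink, *Mixed Hodge Structures*, Springer, 2008.

[St] J. Steenbrink, *Mixed Hodge structures associated with isolated singularities*, Proc. Sympos. Pure Math. 40, Part 2 (1983).
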